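\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Fun}{\mathrm{Fun}^{\otimes}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\one}{\underline{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hq}{/\!/}
\newcommand{\pt}{\mathrm{pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Boundary conditions from anomalous field theories]{Boundary Conditions from Anomalous Topological Field Theories, without the Cobordism Hypothesis}
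\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of a theorem of Fiorenza and Valentino: a fully extended anomalous topological field theory, whose anomaly is the truncation of an invertible theory $Z$, gives rise to a boundary condition for $Z$. No form of the cobordism hypothesis is used. Modulo the Picard groupoid of the target, the boundary condition is the anomalous theory evaluated on the constrained boundary. We lift it to the target by translating manifolds to infinity along their collars. The proof applies to any target and any tangential structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Anomalous topological quantum field theories (TQFTs) are commonly described in two ways; see for instance \cite{st,ft,fv,jfs,fst}. Let $Z$ be an invertible $(n+1)$-dimensional theory. One can consider a lax natural transformation $F$ from the trivial theory to the $n$-dimensional truncation $W^Z$ of $Z$. One can also consider a \emph{boundary condition} for $Z$, that is, an extension $\tilde Z$ of $Z$ to manifolds with a constrained boundary. Fiorenza and Valentino \cite[Section 8]{fv} pass from $\tilde Z$ to $F$ by dimensional reduction along an interval with one constrained end. Their main theorem \cite[Theorem 8.3]{fv} is the converse for fully extended theories: every $F$ gives rise to a boundary condition.

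Their proof evaluates $F$ on a point and applies Lurie's cobordism hypothesis with singularities \cite[Section 4.3]{lurie}, which then does all the work of constructing $\tilde Z$. The later comparisons of Johnson-Freyd and Scheimbauer \cite[Theorem 7.15]{jfs} and of Stewart \cite{stewart} allow noninvertible $Z$, and assume the same hypothesis. Masuda \cite{masuda} deduces a version of it from the ordinary cobordism hypothesis. He treats cobordism categories with singularities as extensions of categorical spectra, and uses the Gray tensor product to identify a lax cofibre with a lax fibre. Stewart also outlines a geometric approach, in which one cuts off a collar and unfolds its corners, and describes its realisation for $(\infty,n)$-categories as work in progress.

Here we use the invertibility of $Z$ to avoid all of this. Let $P$ be the Picard groupoid of the target $\cC$. In the quotient $\cC\hq P$ the theory $Z$ is trivial, so $F$ becomes an ordinary theory, and $M\mapsto F(\partial M)$ is a boundary condition. To lift it to $\cC$ we need a nullhomotopy of a map to the \emph{space} $BP$, and the manifold $M$ provides one. Attach an infinite collar to $M$ and translate the result. In one direction it converges to $\R\times\partial M$, and in the other to $\emptyset$. If $\partial M=\emptyset$ this path is a loop, and the loop represents $Z(M)$. No duals, adjoints, handle decompositions or unfolding of corners enter the argument.

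Each ingredient has a precedent. That anomalous theories are projective theories goes back to Segal, is emphasised by Freed \cite{freed}, and is formalised for extended theories by Van Dyke \cite{vandyke}; the loop category of $\cC\hq P$ is a version of his projectivisation. The functor $M\mapsto\partial M$ is the one in Genauer's fibre sequence \cite{genauer,steimle}, and our nullhomotopy corresponds to the continuation of that sequence, although we do not need its exactness. Translation to infinity is taken from Galatius and Randal-Williams \cite{grw}. The fibre through which $\tilde Z$ factors is an invertible counterpart of Masuda's lax fibre. Our contribution is to combine these ideas into a proof that needs no classification of field theories.

Section \ref{sec:cat} contains two formal lemmas on fibres. Section \ref{sec:cob} recalls the cobordism categories, and Section \ref{sec:def} defines anomalous theories and boundary conditions. In Section \ref{sec:main} we prove the theorem, and check that dimensional reduction returns the theory we started from.

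Besides standard facts on Segal spaces, we rely on two published inputs. The first is the definition of lax transformations, with two of its formal properties \cite{jfs}. The second is the description of the classifying space of the cobordism category as a space of submanifolds \cite{sp,grw}, stated as Theorem \ref{thm:real}. It is proved by transversality and by pushing manifolds to infinity, and it involves neither constrained boundaries nor noninvertible theories. We do not need the further identification with a Thom spectrum.

\section{Preliminaries on higher categories}\label{sec:cat}

Fix $n\geq0$. By a \emph{category} we mean a symmetric monoidal $(\infty,n+1)$-category, that is, an $E_\infty$-monoid in complete $(n+1)$-fold Segal spaces \cite{lurie,cs}. An incomplete Segal space stands for its completion, which has the same maps to complete ones. All functors and transformations are symmetric monoidal, and all limits and quotients are homotopical. We write $\Fun$ for the space of functors and $\one$ for the trivial functor. An $\infty$-groupoid is a constant multisimplicial space, so a functor from $\cX$ to an $\infty$-groupoid is an $E_\infty$-map out of the realisation $|\cX|$.

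We write $\Omega\cD$ for the $(\infty,n)$-category of endomorphisms of the unit of $\cD$. A symmetric monoidal $(n+1)$-fold Segal space $\cX$ with a contractible space of objects is the bar construction on $\Omega\cX$. In that case looping is an equivalence
\begin{equation}\label{eq:deloop}
\Fun(\cX,\cD)\simeq\Fun(\Omega\cX,\Omega\cD).
\end{equation}

\subsection{Lax transformations}
Johnson-Freyd and Scheimbauer \cite{jfs} construct a category $\cD^{\downarrow}$, whose objects are the $1$-morphisms of $\cD$, with source and target functors to $\cD$. A \emph{lax transformation} $X\Rightarrow Y$ is a functor to $\cD^\downarrow$ with source $X$ and target $Y$. We use two properties.
\begin{itemize}
\item[(L1)] The functor $\cD\mapsto\cD^\downarrow$ preserves limits. Indeed, each level of $\cD^\downarrow$ is by definition the space of diagrams of a fixed shape in $\cD$.
\item[(L2)] The fibre of $\cD^\downarrow\to\cD\times\cD$ over the unit is naturally equivalent to $\Omega\cD$, by the identity on objects. Thus a transformation $\one\Rightarrow\one$ is a functor to $\Omega\cD$ \cite[Theorem 7.4 and its proof]{jfs}.
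\end{itemize}
In view of (L2), for $\eta\colon\cX\to\Omega\cD$ and $G\colon\cD\to\cD'$ we abbreviate $\Omega G\circ\eta$ to $G\eta$.

If $E$ is a connected $\infty$-groupoid, then the base and the fibres of $E^\downarrow\to E\times E$ are $\infty$-groupoids, by (L2). Hence $E^\downarrow$ equals its space of objects, the path space of $E$. A lax transformation with values in $E$ is therefore just a homotopy.

\subsection{Fibres over a classifying space}
Let $P$ be a grouplike $E_\infty$-space. We identify $P$ with $\Omega BP$ through the fibre sequence $P\to P\hq P\to BP$, whose middle term is contractible. Given $q\colon\cD\to BP$, a functor to the fibre $\Fib(q)$ is a pair $(G,H)$, where $G$ is a functor to $\cD$ and $H$ is a homotopy from $\one$ to $qG$. In particular, a functor $X$ to $P$ gives the pair $(\one,X)$. This defines a functor $P\to\Fib(q)$. A functor over $BP$ induces a functor under $P$ between the fibres.

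\begin{lemma}\label{lem:pairs}
Let $\cX$ be a symmetric monoidal $(\infty,n)$-category and $X\colon\cX\to P$ a functor. The space of lax transformations $\one\Rightarrow X$ with values in $\Fib(q)$ is equivalent, naturally in $(\cD,q)$ and $X$, to the space of pairs
\[
\eta\colon\cX\to\Omega\cD,\qquad \mu\colon q\eta\simeq X.
\]
\end{lemma}
\begin{proof}
By (L1), $\Fib(q)^\downarrow$ is the fibre of $\cD^\downarrow\to(BP)^\downarrow$, and $(BP)^\downarrow$ is the path space. So a transformation $(G_0,H_0)\Rightarrow(G_1,H_1)$ is a transformation $\eta\colon G_0\Rightarrow G_1$, together with an identification of $H_1$ with the concatenation of $H_0$ and $q\eta$. Take $G_0=G_1=\one$, $H_0$ constant and $H_1=X$, and apply (L2).
\end{proof}

The \emph{Picard groupoid} $\mathrm{Pic}(\cC)$ of a category $\cC$ is its space of $\otimes$-invertible objects.

\begin{lemma}\label{lem:quot}
Let $P=\mathrm{Pic}(\cC)$. There are a category $\cC\hq P$, a functor $p\colon\cC\hq P\to BP$, and an equivalence $\cC\simeq\Fib(p)$ under $P$.
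\end{lemma}
\begin{proof}
Each level $\cC_{\vec k}$ receives an $E_\infty$-map from $P$. Let $(\cC\hq P)_{\vec k}$ be the homotopy orbit space, formed as a bar construction in $E_\infty$-spaces. Since $P$ is grouplike, we have fibre sequences
\[
\cC_{\vec k}\to\cC_{\vec k}\hq P\to BP,
\]
natural in $\vec k$ and receiving a map from $P\to P\hq P\to BP$. It remains to check the Segal, constancy and completeness conditions. Each says that a map from one level to an iterated fibre product of levels is an equivalence. For $\cC\hq P$ this is a map over the connected space $BP$, and on fibres it is the corresponding map for $\cC$. Hence it is an equivalence.
\end{proof}

\section{Cobordism categories and spaces of manifolds}\label{sec:cob}

Fix vector bundles $\theta_n$ and $\theta_{n+1}$ of ranks $n$ and $n+1$, and a bundle map $\theta_n\oplus\R\to\theta_{n+1}$. For $d=n,n+1$, a $d$-manifold $M$ will always carry a bundle map $TM\to\theta_d$. If $N$ is an $n$-manifold, then $N\times\R$ inherits such a structure. Trivial bundles over a point give framings, and the universal bundles over classifying spaces give $G$-structures.

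Let $\Psi_d(m)$ be the colimit over $r$ of the spaces of $d$-dimensional submanifolds without boundary of $\R^m\times(-1,1)^r$ which are closed as subsets of $\R^{m+r}$. The topology is that of smooth convergence on compact sets \cite[Section 2]{grw}. In particular, a manifold that leaves every compact set converges to the basepoint $\emptyset$. We call the last $r$ coordinates \emph{bounded} and omit them from formulas. Inserting one more bounded coordinate is an equivalence in the colimit.

We use the embedded model of cobordism categories from \cite{sp}; compare \cite{lurie,cs}.

\begin{definition}
The $m$-fold Segal space $\Bord(d;m)$ has in degree $(k_1,\dots,k_m)$ the space of manifolds $M\in\Psi_d(m)$ together with \emph{cuts} $t^l_0\leq\dots\leq t^l_{k_l}$, for $1\leq l\leq m$, to which $M$ is \emph{adapted}. This means that $M$ is a product $M_0\times U$ over some neighbourhood $U$ of each $\{t^l_a\}\times\R^{m-l}$ in the space of coordinates $(x_l,\dots,x_m)$. The simplicial operators delete or repeat cuts.
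\end{definition}

The symmetric monoidal structures on $\Psi_d(m)$ and $\Bord(d;m)$ are the $\Gamma$-objects whose value on a finite set consists of manifolds with components coloured by that set. All maps and homotopies below carry colours along, and so are symmetric monoidal. The empty manifold with arbitrary cuts forms a levelwise contractible object, which serves as the unit. Forgetting the cuts is a functor $\Bord(d;m)\to\Psi_d(m)$.

The fully extended category is $\Bord(d)=\Bord(d;d)$. The standard inclusion is
\[
i\colon\Bord(n)\to\Bord(n+1),\qquad N\mapsto N\times\R .
\]
We also write $B\Bord(n)=\Bord(n;n+1)$, as the next lemma justifies.

\begin{lemma}\label{lem:tau}
Sending $N$ to $\{0\}\times N$, with cuts $x_1=\pm1$, defines a functor $\tau\colon\Bord(n)\to\Omega B\Bord(n)$. For every category $\cD$, the map $G\mapsto G\tau$ is an equivalence
\[
\Fun(B\Bord(n),\cD)\simeq\Fun(\Bord(n),\Omega\cD).
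\]
After forgetting cuts, $\tau(N)$ is the loop $s\mapsto\{-s\}\times N$, $s\in[-\infty,\infty]$, in $\Psi_n(n+1)$.
\end{lemma}
\begin{proof}
For dimension reasons, an $n$-manifold is adapted to a cut in the first direction exactly when it misses that hyperplane. Translate the part to the left of the first such cut to $x_1=-\infty$, and the part to the right of the last one to $x_1=+\infty$. In degree $k_1=0$ this contracts the space. In degree $k_1=1$ it leaves a manifold between the two cuts. After moving these apart and rescaling them to $\pm1$, we have $\Bord(n)$ with $x_1$ as an extra bounded coordinate. So the space of objects is contractible and $\tau$ is an equivalence, and \eqref{eq:deloop} applies.

The contraction identifies the source of $\tau(N)$, cut at $-1$, with $\emptyset$ by moving $N$ to $+\infty$. It identifies the target, cut at $1$, with $\emptyset$ by moving $N$ to $-\infty$. Concatenating the reverse of the first path with the second gives the stated loop.
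\end{proof}

Write $(h,x_1,\dots,x_m)$ for the coordinates of $\R^{m+1}$, and $e_h$ for the first basis vector. Taking $h$ to be the first bounded coordinate, we regard $\Psi_d(m)$ as the subspace of $\Psi_d(m+1)$ of manifolds lying in $|h|<1$. We place $i(N)$ at $h=0$.

\begin{theorem}[Schommer-Pries; Galatius and Randal-Williams]\label{thm:real}
For $m\geq1$, the maps
\[
|\Bord(d;m)|\longrightarrow\Psi_d(m)\longrightarrow\Omega\Psi_d(m+1)
\]
are weak equivalences. The first forgets the cuts, and the second sends $M$ to the loop $s\mapsto M+se_h$, $s\in[-\infty,\infty]$.
\end{theorem}

The first equivalence is the realisation theorem of \cite{sp}, and the second is \cite[Theorem 3.13]{grw}. We put $T=\Psi_{n+1}(n+2)$ and denote the composite for $d=m=n+1$ by
\[
\sigma\colon|\Bord(n+1)|\xrightarrow{\ \simeq\ }\Omega T .
\]
The space $T$ is connected. Indeed, the proper projection of an $(n+1)$-manifold to $\R^{n+2}$ misses a ball, and dilating about its centre gives a path to $\emptyset$.

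\section{Anomalies and boundary conditions}\label{sec:def}

From now on $\cC$ is any category and $P=\mathrm{Pic}(\cC)$. The target in \cite{fv} is $\cC=(n+1)\text{-}\mathrm{Vect}$.

\begin{definition}
A fully extended TQFT $Z\colon\Bord(n+1)\to\cC$ is \emph{invertible} if it factors through $P$. Its \emph{anomaly} is $W^Z=Zi\colon\Bord(n)\to P$. An \emph{anomalous TQFT} with this anomaly is a lax transformation $F\colon\one\Rightarrow W^Z$ with values in $\cC$.
\end{definition}

We represent a manifold with constrained boundary by attaching an infinite collar to that boundary. Put $\epsilon=(-1)^n$. For $N\in\Psi_n(n+1)$, let $\kappa(N)\in T$ be $N\times\R$, embedded by $(x,v)\mapsto(\epsilon v,x)$. As a set, $\kappa(N)=\R\times N$.

\begin{definition}
A multisimplex of $\Bord^\partial(n+1)$ consists of manifolds $M\in T$ and $\partial M\in\Psi_n(n+1)$, and cuts in the directions $x_1,\dots,x_{n+1}$ to which both are adapted, such that
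\begin{equation}\label{eq:collar}
M\subset\{h<1\},\qquad M=\kappa(\partial M)\ \text{ on }\{h\leq-1\}.
\end{equation}
\end{definition}

This is the embedded form of the constrained cobordism category of \cite[Section 7]{fv} and \cite[Section 4.3]{lurie}. The bordism itself is $M\cap\{h\geq-1\}$, and $\partial M$ is its constrained boundary. The multisimplices with $\partial M=\emptyset$ are exactly those of $\Bord(n+1)$. We thus have functors
\[
\Bord(n+1)\xrightarrow{\ j\ }\Bord^\partial(n+1)\xrightarrow{\ \partial\ }B\Bord(n),\qquad \partial j=\one .
\]

\begin{definition}
A \emph{boundary condition} for $Z$ is a functor $\tilde Z\colon\Bord^\partial(n+1)\to\cC$ with an equivalence $\tilde Zj\simeq Z$.
\end{definition}

\begin{example}\label{ex:interval}
A point $\pt$ of $\Bord(n)$ is a copy of $\R^n$ with a constant structure. Let $\gamma$ be the curve in the $(h,x_1)$-plane which comes from $h=-\infty$ along the $h$-axis, turns smoothly near the origin, and leaves along the positive $x_1$-axis. Extend the collar coordinate $v=\epsilon h$ along $\gamma$ by arc length. Then $\gamma\times\pt$, cut at $x_1=\pm1$, is a $1$-morphism $[\underline0,1]$ of $\Bord^\partial(n+1)$, with $\partial[\underline0,1]=\tau(\pt)$. Its source is $\emptyset$. Its target is equivalent to $i(\pt)$, because $(\epsilon v,y)\mapsto(y,v)$ is a rotation of $\R^{n+1}$. This explains the sign $\epsilon$. In the framed case our boundary conditions are therefore the \emph{left} boundary conditions of \cite{fv}, which are the ones their theorem produces.
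\end{example}

\section{From anomalous TQFTs to boundary conditions}\label{sec:main}

Let $Z\colon\Bord(n+1)\to P$ be an invertible TQFT. All the geometry is in the next lemma, which does not involve the anomalous theory.

\begin{lemma}\label{lem:slide}
There are a functor $\alpha\colon B\Bord(n)\to BP$ and
\begin{itemize}
\item[(a)] a homotopy $H$ from $\one$ to $\alpha\partial$, whose restriction $Hj\colon\Bord(n+1)\to\Omega BP=P$ is equivalent to $Z$;
\item[(b)] an equivalence $\rho\colon\alpha\tau\simeq W^Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $T$ is connected and $\sigma$ is an equivalence, $Z$ deloops to an $E_\infty$-map $\zeta\colon T\to BP$ with $\zeta\sigma\simeq Z$. Forget the cuts and set $\alpha(N)=\zeta(\kappa(N))$.

(a) By \eqref{eq:collar}, the translate $M+se_h$ is empty on $\{h\geq s+1\}$ and agrees with $\kappa(\partial M)$ on $\{h\leq s-1\}$. These bounds do not depend on $M$. So translation extends continuously to $s\in[-\infty,\infty]$, as a homotopy from $\emptyset$ to $\kappa(\partial M)$. Put
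\[
H_s(M)=\zeta(M+se_h).
\]
If $\partial M=\emptyset$, the translates form the loop $\sigma(M)$. Hence $Hj=\zeta\sigma\simeq Z$.

(b) By Lemma \ref{lem:tau}, the loops $\kappa\tau(N)$ and $\sigma i(N)$ consist at time $s$ of the manifold $N\times\R$, embedded respectively by
\[
(y,v)\mapsto(\epsilon v,-s,y)\qquad\text{and}\qquad(y,v)\mapsto(s,y,v).
\]
The orthogonal map $(a,b,y)\mapsto(-b,y,\epsilon a)$ carries the first to the second, and its determinant is $(-1)^n\epsilon=1$. The connected group $SO(n+2)$ acts on $T$ by $E_\infty$-maps fixing $\emptyset$. Hence $\kappa\tau\simeq\sigma i$, and applying $\zeta$ gives $\alpha\tau\simeq Zi$.
\end{proof}

\subsection{The boundary condition}
By Lemma \ref{lem:slide}(a), the pair $(\partial,H)$ is a functor
\[
K\colon\Bord^\partial(n+1)\to\Fib(\alpha),\qquad Kj\simeq(\one,Z).
\]
In other words, $K$ extends the composite of $Z$ with $P\to\Fib(\alpha)$.

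Now let $F\colon\one\Rightarrow W^Z$ be an anomalous TQFT. By Lemmas \ref{lem:quot} and \ref{lem:pairs}, $F$ is a pair
\[
\eta\colon\Bord(n)\to\Omega(\cC\hq P),\qquad\mu\colon p\eta\simeq W^Z .
\]
By Lemma \ref{lem:tau}, $\eta\simeq G\tau$ for a functor $G\colon B\Bord(n)\to\cC\hq P$. By the same lemma, the equivalence $\rho^{-1}\mu\colon pG\tau\simeq\alpha\tau$ comes from an equivalence $pG\simeq\alpha$. Both are determined up to contractible choice. Thus $G$ is a functor over $BP$, and it induces a functor under $P$ between the fibres,
\[
\Phi_F\colon\Fib(\alpha)\to\Fib(p)\simeq\cC .
\]
Define
\[
\tilde Z_F=\Phi_F\circ K\colon\Bord^\partial(n+1)\to\cC .
\]
Since $K$ extends $Z$ and $\Phi_F$ is a functor under $P$, we have $\tilde Z_Fj\simeq Z$. We have proved the following.

\begin{theorem}\label{thm:main}
Let $\cC$ be any symmetric monoidal $(\infty,n+1)$-category, and let $Z\colon\Bord(n+1)\to\cC$ be a fully extended invertible TQFT. Every $n$-dimensional anomalous TQFT $F$ with anomaly $W^Z$ gives rise to a boundary condition $\tilde Z_F$ for $Z$. The assignment $F\mapsto\tilde Z_F$ is a map from the space of anomalous theories to the space of boundary conditions.
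\end{theorem}

\begin{remark}
The objects of $\Fib(\alpha)$ are invertible objects of $\cC$. A $1$-morphism $L\to L'$ is an object $N$ of $\Bord(n)$ with an equivalence $L\otimes W^Z(N)\simeq L'$, and $\Phi_F$ sends it to $\mathrm{id}_L\otimes F(N)$. So $K$ evaluates $Z$ on the bulk and remembers the boundary, and $\Phi_F$ then evaluates $F$ on the boundary.
\end{remark}

\subsection{Dimensional reduction}
The discussion preceding the theorem in \cite{fv} also asserts that the reduction $\tilde Z(-\times[\underline0,1])$ returns $F$. That reduction is the composite of $\tilde Z$ with the transformation $N\mapsto N\times[\underline0,1]$. We need only one property of this transformation, namely that the constrained boundary of $N\times[\underline0,1]$ is $N$.

Accordingly, let $a\colon\cX\to\Bord(n)$ be a functor of symmetric monoidal $(\infty,n)$-categories. A \emph{cylinder over $a$} is a lax transformation $c\colon\one\Rightarrow jia$ with values in $\Bord^\partial(n+1)$, together with an equivalence $\partial c\simeq\tau a$. The reduction of \cite{fv} uses a cylinder over the identity. Example \ref{ex:interval} gives a cylinder over the functor from the free category on one object that picks out $\pt$.

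Given a cylinder $c$, consider the transformation $Kc\colon\one\Rightarrow W^Za$ with values in $\Fib(\alpha)$. Its image in $B\Bord(n)$ is $\partial c\simeq\tau a$. By Lemma \ref{lem:pairs} it is therefore a pair $(\tau a,\rho_c)$, where $\rho_c\colon\alpha\tau a\simeq W^Za$ does not depend on $F$. On the other hand, $\Phi_F$ was constructed so as to carry the pair $(\tau,\rho)$ to $(\eta,\mu)=F$. Hence
\[
\tilde Z_F\,c\simeq\Phi_F(\tau a,\rho_c),\qquad Fa\simeq\Phi_F(\tau a,\rho a).
\]
These differ by the automorphism $\rho_c\circ(\rho a)^{-1}$ of $W^Za$. The construction of $\tilde Z_F$ works with any equivalence $\rho\colon\alpha\tau\simeq W^Z$, so when $a$ is the identity we may take $\rho=\rho_c$. This proves the following.

\begin{proposition}\label{prop:red}
The value $\tilde Z_F([\underline0,1])$ is $F(\pt)$, up to an automorphism of $Z(\pt)$ independent of $F$. For any cylinder $c$ over the identity of $\Bord(n)$, the choice $\rho=\rho_c$ gives an equivalence $\tilde Z_F\,c\simeq F$, natural in $F$.
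\end{proposition}

\begin{remark}
We do not construct a cylinder over the identity. It is part of the definition of dimensional reduction, and Theorem \ref{thm:main} does not use it. In \cite{fv} it is described geometrically. In \cite{stewart} it is obtained from the framed interval by the ordinary cobordism hypothesis. With that definition, $\partial c\simeq\tau$ holds because both sides agree on the point. Proposition \ref{prop:red} applies to either definition.
\end{remark}

\subsection{Further remarks and outlook}
Full extension served to ensure that constrained boundaries miss the cuts in the first direction, and that $T$ is connected. For an invertible theory on $\Bord(n+1;k+1)$ with $0\leq k<n$, one can impose the first property as a condition, replace $T$ by the component of $\emptyset$ in $\Psi_{n+1}(k+2)$, and take $\epsilon=(-1)^k$. The same proof then turns an anomalous theory on $\Bord(n;k)$ into a boundary condition on the \emph{closed sector} of \cite[Section 7]{fv}, in which objects have no constrained boundary.

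Invertibility, on the other hand, is essential to the method, since it places the lifting problem in a space. Theorem \ref{thm:main}, like the theorem of \cite{fv}, produces a boundary condition from an anomalous theory. The cobordism hypothesis with singularities further predicts that every boundary condition arises in this way. We have not addressed that classification.

\end{document}
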